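\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=30mm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\dist}[1]{\|K^{#1}-\pi\|_{\mathsf{TV}}}

\begin{document}

\title{Cutoff for Weil representations by counting matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fulman, Larsen, and Tiep that tensoring with a Weil representation of a finite general linear, unitary, or symplectic group defines a Markov chain with a cutoff. Both bounds come from linear algebra, and the error in the lower bound is improved from exponential to Gaussian decay.
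\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Repeated tensoring with a fixed representation $\eta$ of a finite group $G$ produces a random walk on the set $\Irr(G)$ of irreducible representations. Many examples, and the reasons for studying their rates of convergence, can be found in \cite{BDLT} and \cite{F}. Write $d_\lambda$ for the dimension of a representation $\lambda$, and $m_\rho(\lambda)$ for the multiplicity of $\rho\in\Irr(G)$ in $\lambda$. The walk moves from $\lambda$ to $\rho$ with probability
\begin{equation}\label{chain}
K(\lambda,\rho)=\frac{d_\rho\, m_\rho(\lambda\otimes\eta)}{d_\lambda d_\eta}.
\end{equation}
One starts at the trivial representation and asks when the distribution $K^r$ after $r$ steps is close to the Plancherel measure $\pi(\rho)=d_\rho^2/|G|$.

Fulman, Larsen, and Tiep \cite{FLT} answered this question for the reducible Weil representations of $\GL_n(q)$, $\GU_n(q)$, and $\Sp_{2n}(q)$; see \cite{Ger}, \cite{GT}, \cite{Ho} for these representations. They showed that there is a cutoff at $2n$ steps for $\Sp_{2n}(q)$ with $q$ odd, and at $n$ steps in the other cases. More precisely, they gave explicit upper bounds on the total variation distance $c$ steps after this time. They also showed that for each $\epsilon>0$ there is a $c$, depending only on $\epsilon$, such that for large $n$ the distance $c$ steps before this time is at least $1-\epsilon$.

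Their upper bounds rest on the formulas of Rudvalis and Shinoda \cite{RS} for the distribution of fixed spaces. Their lower bounds use a second moment argument, which calls for an analysis of products of two transvections in each family of groups. For symplectic groups in odd characteristic this analysis depends on $q$ modulo $4$ and uses Srinivasan's character table of $\Sp_4(q)$ \cite{Sr}. We know of no other proof for unitary or symplectic groups.

The group $\GL_n(q)$ had been treated earlier by Fulman \cite{F}. He obtained the lower bound by showing that the support of $K^r$ has small Plancherel measure, using the classification and the degrees of the irreducible characters. We return to his strategy, but we do not identify the support. Its Plancherel measure is the dimension of the space of matrix coefficients of $\eta^{\otimes r}$ divided by $|G|$, so all that is needed is a small spanning set for this space. Moreover, after increasing $r$ by at most three, $\eta^{\otimes r}$ is a permutation representation on tuples of vectors. For $\GL_n(q)$ the obvious spanning set is then small enough. For the other groups it becomes small enough after one Fourier transform, which expresses it in terms of the form that Wall \cite{Wall} attached to an isometry. The same form replaces the Rudvalis--Shinoda formulas in the upper bounds.

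Section \ref{general} contains two general inequalities. Sections \ref{linear}--\ref{symplectic} apply them, and Section \ref{wall} proves the one counting theorem that is needed, for unitary and symplectic groups together and in all characteristics. We recover every convergence theorem of \cite{FLT}, with the same or better constants in the upper bounds, and with lower bounds valid for all $n$ and $q$. Apart from basic character theory and the orders of the groups, we quote only the values of the Weil characters, and these only through their fourth powers. Orthogonal groups, which were left aside in \cite{FLT}, are discussed in Remark \ref{orth}.

We end with some notation. The natural module of a classical group is denoted by $V$, and the permutation representation on the vectors of $V$ by $\tau$. Its character is $\chi^\tau(g)=|\ker(g-1)|$. We abbreviate $\eta^{\otimes r}$ to $\eta^r$. The number of $k$-dimensional subspaces of $\F_Q^N$ is written $\binom Nk_Q$, and we use the estimates
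\begin{equation}\label{basic}
\binom Nk_Q|\GL_k(Q)|\le Q^{Nk},\qquad |\GL_k(Q)|\ge \tfrac14 Q^{k^2},\qquad \binom Nk_Q\le 4Q^{k(N-k)}.
\end{equation}
The first holds because its left side counts linearly independent $k$-tuples, the second because $\prod_{i\ge1}(1-2^{-i})\ge\frac12\bigl(1-\sum_{i\ge2}2^{-i}\bigr)=\frac14$, and the third follows from the other two. Throughout, $c\ge1$ and $r\ge0$ are integers.

\section{Tensor product Markov chains: two inequalities}\label{general}

We measure convergence by
\[ \dist{r}=\frac12\sum_\rho|K^r(\rho)-\pi(\rho)|=\max_{A\subseteq\Irr(G)}|K^r(A)-\pi(A)|. \]
For a representation $\lambda$ of $G$, let $M(\lambda)$ be the space of functions on $G$ spanned by the matrix coefficients of $\lambda$. Part (i) below is \cite[Theorem 2.3]{FLT}; we include a proof.

\begin{prop}\label{bounds}
Let $\eta$ be a nonzero representation of a finite group $G$. Then
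\begin{enumerate}[\rm(i)]
\item $\displaystyle 4\dist{r}^2\le\sum_{g\ne1}\left|\frac{\chi^\eta(g)}{d_\eta}\right|^{2r}$;
\item $\displaystyle \dist{r}\ge1-\frac{\dim M(\eta^s)}{|G|}$ for every integer $s\ge r$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $m_\rho(\eta^{r+1})=\sum_\lambda m_\lambda(\eta^r)m_\rho(\lambda\otimes\eta)$, induction and \eqref{chain} give
\[ K^r(\rho)=d_\rho\, m_\rho(\eta^r)/d_\eta^r. \]
By the Cauchy--Schwarz inequality and the orthogonality of characters,
\[ 4\dist{r}^2\le\sum_\rho\frac{K^r(\rho)^2}{\pi(\rho)}-1
=\frac{|G|}{d_\eta^{2r}}\sum_\rho m_\rho(\eta^r)^2-1
=\sum_{g\in G}\left|\frac{\chi^\eta(g)}{d_\eta}\right|^{2r}-1, \]
which is (i).

The tensor product of the regular representation with $\eta$ is $d_\eta$ copies of the regular representation, so $\pi$ is stationary. As a stochastic matrix does not increase total variation distance, $\dist{r}\ge\dist{s}$. Let $A$ be the set of irreducible constituents of $\eta^s$. Then $K^s(A)=1$. The matrix entries of the irreducible representations are linearly independent, so $\dim M(\eta^s)=\sum_{\rho\in A}d_\rho^2=|G|\,\pi(A)$. This proves (ii).
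\end{proof}

\section{General linear groups}\label{linear}

The Weil representation of $\GL_n(q)$ is $\eta=\tau$. The next result contains Theorems 3.1 and 3.2 and the explicit bound in Remark 3.3 of \cite{FLT}. The first of these is due to Fulman \cite{F}.

\begin{theorem}\label{thmGL}
Let $G=\GL_n(q)$ and $\eta=\tau$.
\begin{enumerate}[\rm(i)]
\item If $r=n+c$, then $\dist{r}\le \dfrac{1}{2q^c}$.
\item If $r\le n-c$, then $\dist{r}\ge1-16q^{-c^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are $\binom nk_q$ subspaces of codimension $k$ in $V$, and the pointwise stabilizer of each has order $h_k=q^{k(n-k)}|\GL_k(q)|$. So by \eqref{basic}, at most $\binom nk_qh_k\le q^{2nk-k^2}$ elements have a fixed space of codimension $k$. For $r=n+c$, Proposition \ref{bounds}(i) gives
\[ 4\dist{r}^2\le\sum_{k\ge1}q^{2nk-k^2}q^{-2rk}\le q^{-2c}\sum_{k\ge1}q^{-k^2}\le q^{-2c}. \]

For (ii), put $s=n-c$. The space $M(\tau^s)$ is spanned by the indicator functions of the sets $\{g:gx=y\}$ with $x,y\in V^s$. Choose a subspace of codimension $c$ containing the $s$ entries of $x$. The indicator function is constant on the left cosets of its pointwise stabilizer. Hence
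\[ \dim M(\tau^s)\le\binom nc_q\frac{|G|}{h_c}\le16q^{-c^2}|G| \]
by \eqref{basic}, and Proposition \ref{bounds}(ii) applies.
\end{proof}

\section{Unitary groups}\label{unitary}

The Weil representation $\eta$ of $\GU_n(q)$ is the one with character
\[ \chi^\eta(g)=(-1)^n(-q)^{\dim\ker(g-1)}, \]
the dimension being taken over $\F_{q^2}$; see \cite{Ger} or \cite[\S3]{GLT}. In particular $\eta^2\cong\tau$. The following contains Theorems 4.3 and 4.4 of \cite{FLT}. Its proof uses Theorem \ref{count} below.

\begin{theorem}\label{thmGU}
Let $G=\GU_n(q)$ and let $\eta$ be its Weil representation.
\begin{enumerate}[\rm(i)]
\item If $r=n+c$, then $\dist{r}\le\dfrac1{2\sqrt{q^{2c}-1}}<0.7\,q^{-c}$.
\item If $r\le n-c$, then $\dist{r}\ge1-12q^{-(c-1)^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the fixed space of $g$ has codimension $k$, then $|\chi^\eta(g)/d_\eta|=q^{-k}$. For $r=n+c$, Proposition \ref{bounds}(i) and Theorem \ref{count}(i) therefore give
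\begin{equation}\label{geom}
4\dist{r}^2\le\sum_{k\ge1}q^{2nk}q^{-2rk}=\frac1{q^{2c}-1}.
\end{equation}
The right side is at most $\frac43q^{-2c}$, so (i) follows.

For (ii), let $2m$ be whichever of $n-c$ and $n-c+1$ is even. Then $2m\ge r$, $\eta^{2m}\cong\tau^m$, and $n-2m\ge c-1$. Apply Proposition \ref{bounds}(ii) with $s=2m$, and then Theorem \ref{count}(ii).
\end{proof}

\section{Symplectic groups}\label{symplectic}

\subsection{Odd characteristic}

Let $q$ be odd, and let $\eta$ be either of the two reducible Weil representations of $\Sp_{2n}(q)$, of degree $q^n$. We use the standard fact that
\[ \chi^\eta(g)^2=\pm q^{\dim\ker(g-1)}\qquad\text{for every } g; \]
see \cite[Theorem 1A]{Th} or \cite[\S3]{GLT}. In particular $\eta^4\cong\tau^2$. The next result contains Theorems 5.2, 5.3, and 5.5 of \cite{FLT}. It places no condition on $q$ modulo $4$ or on the parity of $r$.

\begin{theorem}\label{thmodd}
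Let $G=\Sp_{2n}(q)$ with $q$ odd, and let $\eta$ be as above.
\begin{enumerate}[\rm(i)]
\item If $r=2n+c$, then $\dist{r}\le\dfrac1{2\sqrt{q^{c}-1}}$.
\item If $r\le 2n-2c$, then $\dist{r}\ge1-12q^{-(c-1)(2c-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Now $|\chi^\eta(g)/d_\eta|=q^{-k/2}$ when the fixed space of $g$ has codimension $k$. For $r=2n+c$, Proposition \ref{bounds}(i) and Theorem \ref{count}(i) give
\[ 4\dist{r}^2\le\sum_{k\ge1}q^{2nk}q^{-rk}=\frac1{q^c-1}. \]

For (ii), let $m$ be whichever of $n-c$ and $n-c+1$ is even. Then $2m\ge r$, $\eta^{2m}\cong\tau^m$, and $2n-2m\ge2c-2$. Apply Proposition \ref{bounds}(ii) with $s=2m$, and then Theorem \ref{count}(ii).
\end{proof}

\subsection{Even characteristic}

When $q$ is even, the reducible Weil representations of $\Sp_{2n}(q)$ are $\tau$ and the representation $\zeta$ with character $(-q)^{\dim\ker(g-1)}$; see \cite[\S3]{GT}. Both have tensor square $\tau^2$. The following contains Theorems 5.6 and 5.7 of \cite{FLT}.

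\begin{theorem}\label{thmeven}
Let $G=\Sp_{2n}(q)$ with $q$ even, and let $\eta$ be $\tau$ or $\zeta$.
\begin{enumerate}[\rm(i)]
\item If $r=n+c$, then $\dist{r}\le\dfrac1{2\sqrt{q^{2c}-1}}$.
\item If $r\le n-c$, then $\dist{r}\ge1-12q^{-(c-1)(2c-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The calculation \eqref{geom} applies without change and gives (i). For (ii), take $m$ as in the previous proof. Then $m\ge r$ and $\eta^m\cong\tau^m$, so we can use Proposition \ref{bounds}(ii) with $s=m$, followed by Theorem \ref{count}(ii).
\end{proof}

\begin{remark}
Each of our four lower bounds is at least $1-16\cdot2^{-(c-1)^2}$. This exceeds $1-\epsilon$ for a value of $c$ depending only on $\epsilon$, as the theorems of \cite{FLT} require. The shift from $c$ to $c-1$ comes from rounding $r$ up. Because of it, the numerical estimates inside the proofs of \cite{FLT} can be better than ours for the first few values of $c$, but they decay only exponentially in $c$.
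\end{remark}

\section{Wall forms in $\GU_n(q)$ and $\Sp_{2n}(q)$}\label{wall}

Let $G$ be the isometry group of a non-degenerate Hermitian or alternating form $(\cdot,\cdot)$ on $V=\F_Q^N$. The form is linear in the first variable and satisfies $(x,y)=\varepsilon\overline{(y,x)}$. The following table fixes the notation and defines a function $a$.
\[
\begin{array}{c|ccccc}
G & Q & N & \varepsilon & \bar t & a(k)\\ \hline
\GU_n(q) & q^2 & n & 1 & t^q & k^2\\
\Sp_{2n}(q) & q & 2n & -1 & t & k(k+1)/2
\end{array}
\]
Thus $q^{a(k)}$ is the number of skew-Hermitian, respectively symmetric, $k\times k$ matrices over $\F_Q$. In both cases $Q^N=q^{2n}$. The order of $G$ is $q^{a(N)}\prod_{i=1}^n(1-(-q)^{-i})$, respectively $q^{a(N)}\prod_{i=1}^n(1-q^{-2i})$, and so
\begin{equation}\label{order}
|G|\ge q^{a(N)}\Bigl(1-\sum_{i\ge1}q^{-2i}\Bigr)\ge\tfrac23q^{a(N)}.
\end{equation}

For $g\in G$ put $V_g=(g-1)V$. The identity $(gx-x,y)=(x,g^{-1}y-y)$ shows that $\ker(g-1)=V_g^\perp$. We may therefore define a sesquilinear form $B_g$ on $V_g$ by
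\[ B_g(gx-x,\,v)=(x,v)\qquad(x\in V,\ v\in V_g). \]
This form and the next lemma are due to Wall \cite{Wall}.

\begin{lemma}\label{walllemma}
The form $B_g$ is non-degenerate, and the pair $(V_g,B_g)$ determines $g$. Moreover $B=B_g$ satisfies
\begin{equation}\label{sym}
B(u,v)+\varepsilon\overline{B(v,u)}=-(u,v).
\end{equation}
\end{lemma}

\begin{proof}
If $B_g(gx-x,\cdot)=0$, then $x\in V_g^\perp$ and so $gx-x=0$. Thus $B_g$ is non-degenerate. Consequently $gx-x$ is the only $u\in V_g$ with $B_g(u,v)=(x,v)$ for all $v\in V_g$, and this determines $g$. Finally, if $u=gx-x$ and $v=gy-y$, then $(x+u,y+v)=(x,y)$. Hence $(x,v)+\varepsilon\overline{(y,u)}=-(u,v)$, which is \eqref{sym}.
\end{proof}

We can now prove the counting theorem. Formula \eqref{fourier} in its proof is the analogue for $\tau$ of the known expansion of the Weil operators in terms of Heisenberg operators; see \cite{GH}, \cite{Ward}. Sums like the one in the last step also occur in the orbit counts of \cite[\S2]{GLT}.

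\begin{theorem}\label{count}
Let $G$ be $\GU_n(q)$ or $\Sp_{2n}(q)$, where $q$ is any prime power.
\begin{enumerate}[\rm(i)]
\item At most $q^{2nk}$ elements of $G$ have a fixed space of codimension $k$.
\item If $m$ is an integer with $0\le 2m\le N$, then $\dim M(\tau^m)\le12\,q^{-a(N-2m)}|G|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{walllemma}, such an element is determined by a $k$-dimensional subspace and a non-degenerate sesquilinear form on it. There are $\binom Nk_Q|\GL_k(Q)|\le Q^{Nk}$ such pairs.

(ii) Fix a nontrivial additive character $\psi$ of $\F_Q$. For $u,v\in V$ define
\[ f_{u,v}(g)=\sum_{x\in V:\ gx-x=u}\psi\bigl((x,v)\bigr). \]
By Fourier inversion, the indicator function of $\{g:gx=x+u\}$ is $|V|^{-1}\sum_v\psi(-(x,v))f_{u,v}$. So the $f_{u,v}$ span $M(\tau)$, and their $m$-fold products span $M(\tau^m)$.

The sum defining $f_{u,v}(g)$ is empty unless $u\in V_g$, in which case it runs over a coset of $V_g^\perp$. The character $x\mapsto\psi((x,v))$ is trivial on $V_g^\perp$ exactly when $v\in V_g$. Therefore
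\begin{equation}\label{fourier}
f_{u,v}(g)=\begin{cases}|V_g^\perp|\,\psi\bigl(B_g(u,v)\bigr)&\text{if }u,v\in V_g,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Given a subspace $U$ of $V$ and a sesquilinear form $B$ on $U$ satisfying \eqref{sym}, put
\[ e_{U,B}(g)=\begin{cases}|V_g^\perp|^m&\text{if }U\subseteq V_g\text{ and }B_g|_U=B,\\ 0&\text{otherwise.}\end{cases} \]
If $U$ is the span of $u_1,v_1,\dots,u_m,v_m$, then \eqref{fourier} and Lemma \ref{walllemma} give
\[ \prod_{i=1}^mf_{u_i,v_i}=\sum_B\psi\Bigl(\sum_{i=1}^mB(u_i,v_i)\Bigr)e_{U,B}. \]
Thus $M(\tau^m)$ lies in the span of the $e_{U,B}$ with $\dim U\le2m$, and it remains to count these functions.

Two solutions of \eqref{sym} differ by a skew-Hermitian, respectively symmetric, form. So a $k$-dimensional space $U$ carries at most $q^{a(k)}$ of them. In both cases $Q^{k(N-k)}q^{a(k)}=q^{a(N)-a(N-k)}$, and $a(0),a(1),\dots$ is a strictly increasing sequence of integers. Hence by \eqref{basic},
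\[ \dim M(\tau^m)\le\sum_{k=0}^{2m}\binom Nk_Qq^{a(k)}\le4\sum_{k=0}^{2m}q^{a(N)-a(N-k)}\le8\,q^{a(N)-a(N-2m)}. \]
Together with \eqref{order} this proves (ii).
\end{proof}

\begin{remark}\label{orth}
The same proof applies to the full orthogonal group of a quadratic form $\phi$ on $\F_q^N$ whose polar form is non-degenerate. Expanding $\phi(x+u)=\phi(x)$ gives $B_g(u,u)=-\phi(u)$, and we use this condition in place of \eqref{sym}. Two solutions differ by an alternating form, so one takes $a(k)=k(k-1)/2$. This is strictly increasing for $k\ge1$, and \eqref{order} still holds. For $\eta=\tau$ one obtains
\[ \dist{r}\le\frac1{2\sqrt{q^{2r-N}-1}}\quad\text{if }2r>N,\qquad \dist{r}\ge1-12q^{-a(N-2r)}\quad\text{if }2r<N. \]
\end{remark}

\end{document}
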